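\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{nr}[theorem]{}
\newtheorem*{AppA}{Infinite-dimensional fibers}
\newtheorem*{AppB}{Dualizing complexes}
\newtheorem*{AppC}{Weakly infinite-dimensional spaces}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\sira}{\xrightarrow{\sim}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\DN}{\mathbb{N}}
\newcommand{\DR}{\mathbb{R}}
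\newcommand{\DF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}
\title[Unbounded proper base change]{The exact range of unbounded proper base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separated locally proper maps for which proper base change, the projection formula and Verdier duality hold universally on unbounded derived categories of sheaves. The condition is that no compact subset of a fiber carries a nonzero infinite cup product of classes of degree one. It holds if the fibers have property~C, and we construct a weakly infinite-dimensional compact metric space for which it fails. We also show that separatedness and local properness are forced by the formalism.
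\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a continuous map $f\colon Y\to X$, let $f_{(!)}$ be the proper direct image functor on sheaves of abelian groups, and let $f_!\colon D(Y)\to D(X)$ be its right derived functor on unbounded derived categories. Schn\"urer and Soergel \cite{SS} proved proper base change for $f_{(!)}$ when $f$ is separated and locally proper. Assuming in addition that $f_{(!)}$ has finite cohomological dimension, they showed in \cite[8.3]{SS} that $f_!$ is compatible with base change and composition, satisfies the projection formula, and has a right adjoint $f^!$.

Here we replace these sufficient conditions by necessary and sufficient ones. Call a locally compact Hausdorff space \emph{cup nilpotent} if, for every compact subset $K$ and every sequence of sheaf cohomology classes $a_i\in H^1(K;\cA_i)$, some product $a_1\cup\dots\cup a_n$ is zero. No bound on $n$ is required.

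Our main result is Theorem~\ref{t:main}: \emph{a separated locally proper map satisfies proper base change on unbounded derived categories if and only if its fibers are cup nilpotent.} Each of the other three properties, required for all base changes of $f$, is equivalent to the same condition. If the points of $X$ are locally closed, it is enough to require it for $f$ itself. In Theorem~\ref{t:all} we start from an arbitrary continuous map and show that compatibility with composition and base change also forces separatedness and local properness.

The following consequences indicate the scope of the criterion.

\begin{AppA}
By \ref{p:suff} the whole formalism holds, over an arbitrary base, if the compact subsets of the fibers have property~C in the sense of dimension theory. This covers all metrizable fibers that are countable unions of finite-dimensional subspaces, and also Pol's compact space \cite{Pol}, which is not such a union. It also holds if each fiber is a countable union of closed subsets of finite cohomological dimension.
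\end{AppA}

\begin{AppB}
For a locally compact Hausdorff space $T$, cohomology with compact support $D(T)\to D(\mathrm{pt})$ has a right adjoint if and only if $T$ is cup nilpotent. An example is the one-point compactification of $\bigsqcup_n\DR^n$, whose cohomological dimension is not even locally finite. By \ref{r:bounded} there is no such adjoint for this space on bounded below derived categories.
\end{AppB}

\begin{AppC}
The classical weakening of property~C is Alexandroff's weak infinite-dimensionality. One might expect it to suffice as well. In \ref{t:wid} we construct a weakly infinite-dimensional compact metric space with a nonzero infinite cup product, so that unbounded base change and Verdier duality fail for it. In particular this space does not have property~C. A weakly infinite-dimensional compact space without property~C was announced earlier by Borst \cite{Borst}; we have not seen that preprint and do not use it.
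\end{AppC}

Apart from \cite{SS}, the closest earlier work is that of Spaltenstein \cite[Thm.~B]{Spa}. He treats locally compact Hausdorff spaces that satisfy an exactness condition on unbounded complexes of c-soft sheaves. Condition \ref{t:compact}\ref{c:soft} below is a variant of his, and the passage from it to the formalism follows \cite{Spa,SS}. That the Hilbert cube causes trouble is known from \cite[6.5.4]{HTT}. One can avoid dimension hypotheses by changing the category and working with $\infty$-sheaves that need not be hypercomplete, see \cite[7.3]{HTT}, \cite{Volpe}, \cite[Lecture~VII]{Scholze} and, for proper separated maps of arbitrary spaces, \cite{MW}. To return to the derived category one then needs hypercompleteness, which is usually obtained from finite dimensionality; see \cite{LV} for a recent study of its relation to cohomological dimension. We work with the derived category throughout.

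What is new is thus the cup product criterion \ref{t:compact}, the resulting characterizations \ref{t:main} and \ref{t:all}, and the example \ref{t:wid}. The results that we quote are collected in Sections~\ref{s:sheaf} and~\ref{s:top}.

\section{Cup nilpotent spaces}

\begin{nr}\label{r:cup}
All sheaves are sheaves of abelian groups. A \textbf{compactum} is a compact Hausdorff space. A class $a\in H^1(K;\cA)$ is represented by an extension $\cA\hookrightarrow\cE\twoheadrightarrow\DZ_K$. This extension splits on stalks, so for every sheaf $\cB$ we get an exact sequence
\[
0\to\cB\otimes\cA\to\cB\otimes\cE\to\cB\to0.
\]
Its connecting map $H^n(K;\cB)\to H^{n+1}(K;\cB\otimes\cA)$ is $b\mapsto b\cup a$ up to sign \cite[II.7]{Bredon}. Signs play no role below and are suppressed.
\end{nr}

\begin{definition}
A locally compact Hausdorff space $T$ is \textbf{cup nilpotent} if for every compact subset $K\subset T$, every sequence $\cA_1,\cA_2,\dots$ of sheaves on $K$ and all classes $a_i\in H^1(K;\cA_i)$ there is an $n\geq1$ with
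\[
a_1\cup\dots\cup a_n=0\quad\text{in }H^n(K;\cA_1\otimes\dots\otimes\cA_n).
\]
\end{definition}

\begin{nr}\label{r:cube}
For compact $T$ it suffices to test $K=T$, since a class on $K$ is the restriction of a class on $T$ with coefficients in the extension by zero. The torus $(S^1)^{\DN}$ is not cup nilpotent, and neither is the Hilbert cube, which contains it.
\end{nr}

\begin{nr}
Amarasinghe and Dranishnikov \cite{AD} study a similar condition, on products of those relative classes with constant coefficients that map to zero in absolute cohomology. They show that it holds for all weakly infinite-dimensional compact metric spaces. By \ref{t:wid} it therefore differs from ours.
\end{nr}

\begin{proposition}\label{p:suff}
A locally compact Hausdorff space is cup nilpotent in each of the following cases.
\begin{enumerate}
\item Each compact subset has finite cohomological dimension.
\item Each compact subset has property~C, see \ref{r:dim}.
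\item The space is a countable union of closed cup nilpotent subspaces.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (a) is clear. For the others recall that if $b$ and $b'$ vanish on open sets $O$ and $O'$ respectively, then $b\cup b'$ vanishes on $O\cup O'$. To see this, lift them to cohomology with supports in the complements. Let $K$ and the $a_i$ be given.

(b) Each $a_i$ vanishes on the members of some open covering $\fU_i$ of $K$. Choose disjoint families $\fV_i$ as in \ref{r:dim} and let $O_i$ be the union of $\fV_i$. Then $a_i$ vanishes on $O_i$, and $K=O_1\cup\dots\cup O_n$ for some $n$.

(c) Write $K=\bigcup_mK_m$ with $K_m$ compact and cup nilpotent. Split $(a_i)$ into infinitely many disjoint infinite subsequences. Some finite initial product $b_m$ of the $m$-th subsequence vanishes on $K_m$, hence on an open neighborhood of $K_m$. Finitely many of these neighborhoods cover $K$, so the product of the corresponding $b_m$ is zero. Up to the order of the factors it divides $a_1\cup\dots\cup a_n$ for large $n$.
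\end{proof}

\section{Unbounded complexes on a compactum}

\begin{nr}
We use the notation of \cite{SS}. Thus $f^{(*)}$, $f_{(*)}$, $f_{(!)}$ are functors on sheaves, applied to complexes componentwise, and $f^*$, $f_*$, $f_!$ are their derived functors. The extension by zero of $\DZ_U$ from an open subset $U\subset K$ is $\DZ_{U\subset K}$. We write $\cF^{(\DN)}$ for the direct sum of countably many copies of $\cF$. Fibrant complexes and c-soft sheaves are recalled in \ref{r:fibrant} and \ref{r:SS}.
\end{nr}

\begin{definition}
Let $f\colon Y\to X$ be continuous. A complex $\cF$ on $Y$ is \textbf{$f$-adapted} if $f_{(!)}\cF\to f_!\cF$ is an isomorphism in $D(X)$. If $X$ is a point we just say \textbf{adapted}.
\end{definition}

\begin{nr}
Equivalently, $f_{(!)}$ sends one, and hence every, fibrant resolution $\cF\to\cJ$ to a quasi-isomorphism. The $f$-adapted complexes are closed under cones and direct summands.
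\end{nr}

\begin{nr}
A finite open covering $\fU=(U_\lambda)_{\lambda\in\Lambda}$ of a compactum $K$ defines an exact sequence
\[
0\to\cA(\fU)\to\cE(\fU):=\bigoplus_{\lambda\in\Lambda}\DZ_{U_\lambda\subset K}\to\DZ_K\to0
\]
and thus a class $c(\fU)\in H^1(K;\cA(\fU))$. Write $\fV\ll\fU$ if $\fV=(V_\lambda)_{\lambda\in\Lambda}$ is an open covering with $\overline{V_\lambda}\subset U_\lambda$ for all $\lambda$. In this case the inclusion $\cA(\fV)\to\cA(\fU)$ sends $c(\fV)$ to $c(\fU)$. Since $K$ is normal, every $\fU$ admits some $\fV\ll\fU$, and for $\fV\ll\fU$ there is $\fU'$ with $\fV\ll\fU'\ll\fU$.

Call a morphism of sheaves \textbf{tame} if each point has an open neighborhood $O$ over which it factors through $\DZ_O^m$ for some finite $m$. Tensor products of tame morphisms are tame, and so is the composition of a tame morphism with any morphism. A tame morphism lifts locally along every epimorphism onto its target, because finitely many sections do.
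\end{nr}

\begin{lemma}\label{l:tame}
If $\fV\ll\fU$, then $\cA(\fV)\to\cA(\fU)$ is tame.
\end{lemma}

\begin{proof}
For $x\in K$ put $\Lambda_x=\{\lambda\mid x\in\overline{V_\lambda}\}$ and
\[
O=\bigcap_{\lambda\in\Lambda_x}U_\lambda\setminus\bigcup_{\lambda\notin\Lambda_x}\overline{V_\lambda}.
\]
Over this open neighborhood of $x$ we have $\cE(\fV)\subset\DZ_O^{\Lambda_x}\subset\cE(\fU)$, compatibly with the maps to $\DZ_O$. The kernel of the sum map $\DZ^{\Lambda_x}\to\DZ$ is free of finite rank.
\end{proof}

\begin{theorem}[\textbf{Cup product criterion}]\label{t:compact}
For a compactum $K$ the following are equivalent.
\begin{enumerate}
\item\label{c:nil} $K$ is cup nilpotent.
\item\label{c:soft} For every acyclic complex $\cF$ of c-soft sheaves on $K$, the complex $\Gamma(K;\cF)$ is acyclic.
\item\label{c:sum} For every fibrant complex $\cI$ on $K$, the complex $\cI^{(\DN)}$ is adapted.
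\end{enumerate}
\end{theorem}

\begin{nr}
The successive choice of coverings in the proof is in the spirit of selection arguments for spaces with property~C, cf.\ \cite{Usp}.
\end{nr}

\begin{proof}
\ref{c:nil}$\Rightarrow$\ref{c:soft}: Let $\cZ^q\subset\cF^q$ be the kernel of the differential. After a shift it suffices to show that every $s\in\Gamma(K;\cZ^0)$ lifts to $\Gamma(K;\cF^{-1})$. Put $s_0=s$ and let $s_{n+1}\in H^{n+1}(K;\cZ^{-n-1})$ be the image of $s_n$ under the connecting map of
\[
0\to\cZ^{-n-1}\to\cF^{-n-1}\to\cZ^{-n}\to0.
\]
We must show $s_1=0$. For $n\geq1$ the connecting map is injective on $H^n$, as c-soft sheaves are acyclic. So it is enough to find one $n\geq1$ with $s_n=0$.

We construct finite open coverings $\fV_1,\fV_2,\dots$ and, for each $n\geq0$, coverings $\fU^n_1,\dots,\fU^n_n$ with $\fV_i\ll\fU_i^n$ and a morphism
\[
t_n\colon\cA(\fU^n_1)\otimes\dots\otimes\cA(\fU^n_n)\to\cZ^{-n}
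\]
that sends $c(\fU_1^n)\cup\dots\cup c(\fU_n^n)$ to $s_n$. We start with $t_0=s\colon\DZ_K\to\cZ^0$.

Assume that $\fV_1,\dots,\fV_n$, the $\fU_i^n$ and $t_n$ are given. For $i\leq n$ choose $\fV_i\ll\fU_i^{n+1}\ll\fU_i^n$. Put $\cB=\bigotimes_{i\leq n}\cA(\fU_i^{n+1})$ and let $t\colon\cB\to\cZ^{-n}$ be induced by $t_n$. It sends $c(\fU_1^{n+1})\cup\dots\cup c(\fU_n^{n+1})$ to $s_n$. It is tame, by \ref{l:tame} if $n>0$ and trivially if $n=0$. Hence there is a finite open covering $\fU=(U_\lambda)$ such that $t$ lifts to $\cF^{-n-1}$ over each $U_\lambda$. Since $\cB\otimes\DZ_{U_\lambda\subset K}$ is the extension by zero of $\cB|_{U_\lambda}$, these lifts define the middle arrow of a morphism of exact sequences
\[
\xymatrix{
0\ar[r]&\cB\otimes\cA(\fU)\ar[r]\ar[d]^{t_{n+1}}&\cB\otimes\cE(\fU)\ar[r]\ar[d]&\cB\ar[r]\ar[d]^t&0\\
0\ar[r]&\cZ^{-n-1}\ar[r]&\cF^{-n-1}\ar[r]&\cZ^{-n}\ar[r]&0.
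}
\]
Put $\fU_{n+1}^{n+1}=\fU$ and choose $\fV_{n+1}\ll\fU$. By \ref{r:cup} and the naturality of connecting maps, $t_{n+1}$ has the required property.

Now every $s_n$ is the image of $c(\fV_1)\cup\dots\cup c(\fV_n)$ under a morphism of coefficient sheaves. By \ref{c:nil} one of these products vanishes.

\ref{c:soft}$\Rightarrow$\ref{c:sum}: The cone of a fibrant resolution of $\cI^{(\DN)}$ is acyclic, and it has c-soft components by \ref{r:SS}\ref{f:soft}.

\ref{c:sum}$\Rightarrow$\ref{c:nil}: If $\cI_0,\cI_1,\dots$ are fibrant, so is $\cI=\prod_n\cI_n$. Then $\bigoplus_n\cI_n$ is adapted, being a direct summand of $\cI^{(\DN)}$.

Let $a_i\in H^1(K;\cA_i)$ be given and put $\cB_n=\cA_1\otimes\dots\otimes\cA_n$, with $\cB_0=\DZ_K$. By \ref{r:cup} there are morphisms $\cB_n[n]\to\cB_{n+1}[n+1]$ in $D(K)$ inducing the cup product with $a_{n+1}$. Represent them by chain maps $\sigma\colon\cI_n\to\cI_{n+1}$ between fibrant resolutions, and let $\cT$ be the cone of
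\[
1-\sigma\colon\bigoplus_n\cI_n\to\bigoplus_n\cI_n.
\]
The complex $\cT$ is adapted. Its $q$-th cohomology sheaf is $\varinjlim_n\mathcal H^q(\cB_n[n])=0$. Hence $\Gamma(K;\cT)$ is acyclic. As $\Gamma(K;-)$ commutes with direct sums, we obtain
\[
0=H^0\Gamma(K;\cT)=\varinjlim_nH^n(K;\cB_n).
\]
So the image $a_1\cup\dots\cup a_n$ of $1\in H^0(K;\DZ_K)$ is zero for large $n$. By \ref{r:cube} this proves \ref{c:nil}.
\end{proof}

\begin{corollary}\label{c:adapted}
Let $f\colon Y\to X$ be separated and locally proper with cup nilpotent fibers. Then $f_{(!)}$ sends acyclic complexes of $f$-c-soft sheaves to acyclic complexes, and every complex of $f$-c-soft sheaves is $f$-adapted.
\end{corollary}

\begin{proof}
Let $\cF$ be an acyclic complex of $f$-c-soft sheaves. By \ref{r:SS}\ref{f:bc} the stalk of $f_{(!)}\cF$ at $x$ is the complex $\Gamma_!(T;\cF)$ of sections with compact support on $T=f^{-1}(x)$. It is the filtered union of the $\Gamma_!(U;\cF)$, where $U\subset T$ is open with compact closure $\overline U$ in $T$. By c-softness the sequence
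\[
0\to\Gamma_!(U;\cF)\to\Gamma(\overline U;\cF)\to\Gamma(\overline U\setminus U;\cF)\to0
\]
is exact. The last two complexes are acyclic by \ref{t:compact}, which gives the first claim. For the second, apply the first to the cone of a fibrant resolution.
\end{proof}

\begin{corollary}\label{c:comp}
The class of separated locally proper maps with cup nilpotent fibers is stable under base change and composition.
\end{corollary}

\begin{proof}
By \ref{r:SS} only the fibers of a composition $f\circ h$ need attention. Let $K$ be a compact subset of such a fiber. Then $h$ induces a map $v\colon K\to h(K)$ of compacta whose target and fibers are cup nilpotent. If $\cF$ is an acyclic complex of c-soft sheaves on $K$, then $v_{(*)}\cF=v_{(!)}\cF$ is acyclic by \ref{c:adapted} and has c-soft components by \ref{r:SS}\ref{f:image}. Now apply \ref{t:compact} first to $h(K)$ and then to $K$.
\end{proof}

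\section{Unbounded base change and Verdier duality}

\begin{nr}\label{r:bc}
A \textbf{base change} of a continuous map $f$ is a map $g$ in a cartesian square of topological spaces
\[
\xymatrix{W\ar[r]^q\ar[d]_g&Y\ar[d]^f\\Z\ar[r]^p&X.}
\]
Pulling back sections gives a morphism $p^{(*)}f_{(!)}\to g_{(!)}q^{(*)}$, see \cite[4.3]{SS}. We say that $f$ satisfies \textbf{underived base change} if this is an isomorphism for every $p$. For a fibrant complex $\cI$, the composition
\[
p^{(*)}f_{(!)}\cI\to g_{(!)}q^{(*)}\cI\to g_!q^{(*)}\cI
\]
defines a morphism $p^*f_!\to g_!q^*$ of functors $D(Y)\to D(Z)$. We say that $f$ satisfies \textbf{unbounded base change} if this is an isomorphism for every $p$. Evaluating on a sheaf and taking $\mathcal H^0$ shows that unbounded base change implies underived base change.
\end{nr}

\begin{nr}\label{r:morphisms}
Let $g\colon W\to Z$ and $h\colon V\to W$ be separated and locally proper. The \textbf{projection morphism} $(g_!\cA)\otimes^{\mathrm L}\cB\to g_!(\cA\otimes^{\mathrm L}g^*\cB)$ is obtained by representing $\cA$ by a fibrant complex $\cI$ and $\cB$ by an h-flat complex $\cP$ of flat sheaves \cite[Sect.~5]{Spa}. It is the composition
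\[
(g_{(!)}\cI)\otimes\cP\sira g_{(!)}(\cI\otimes g^{(*)}\cP)\to g_!(\cI\otimes g^{(*)}\cP),
\]
whose first arrow is invertible by \ref{r:SS}\ref{f:soft} and \ref{f:proj}. The \textbf{composition morphism} $(g\circ h)_!\to g_!h_!$ is given on a fibrant complex $\cJ$ by
\[
(g\circ h)_{(!)}\cJ=g_{(!)}h_{(!)}\cJ\to g_!h_{(!)}\cJ.
\]
Hence these two morphisms are invertible precisely if $\cI\otimes g^{(*)}\cP$, respectively $h_{(!)}\cJ$, is $g$-adapted. Likewise, by \ref{r:SS}\ref{f:bc}, a separated locally proper map $f$ satisfies unbounded base change precisely if $q^{(*)}\cI$ is $g$-adapted for all squares as in \ref{r:bc} and all fibrant complexes $\cI$ on $Y$.
\end{nr}

\begin{lemma}\label{l:fiber}
Let $f\colon Y\to X$ be separated and locally proper, and assume that $\cI^{(\DN)}$ is $f$-adapted for every fibrant complex $\cI$ on $Y$. Then the fiber over every locally closed point $x\in X$ is cup nilpotent.
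\end{lemma}

\begin{proof}
Choose an open neighborhood $U$ of $x$ in which $x$ is closed. Let $k\colon K\to Y$ be the inclusion of a compact subset of $f^{-1}(x)$. Then $K$ is closed in $f^{-1}(U)$. Let $\cI$ be fibrant on $K$ and let $\cI^{(\DN)}\to\cJ$ be a fibrant resolution.

Since $k_{(*)}\cI$ is fibrant, $(k_{(*)}\cI)^{(\DN)}$ is $f$-adapted. Its restriction to $f^{-1}(U)$ is adapted to $f^{-1}(U)\to U$, because restriction to open sets preserves fibrant resolutions and commutes with proper direct images. Direct image along a closed embedding is exact and commutes with direct sums, so $(k_{(*)}\cI)^{(\DN)}\to k_{(*)}\cJ$ is a fibrant resolution over $f^{-1}(U)$. Applying $f_{(!)}$ and taking stalks at $x$, we find that $\Gamma(K;\cI^{(\DN)})\to\Gamma(K;\cJ)$ is a quasi-isomorphism. Now use \ref{t:compact}.
\end{proof}

\begin{theorem}[\textbf{Exact range of the unbounded formalism}]\label{t:main}
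For a separated locally proper map $f\colon Y\to X$ the following are equivalent.
\begin{enumerate}
\item\label{m:nil} All fibers of $f$ are cup nilpotent.
\item\label{m:bc} The map $f$ satisfies unbounded base change.
\item\label{m:adj} For every base change $g\colon W\to Z$ of $f$, the functor $g_!\colon D(W)\to D(Z)$ has a right adjoint $g^!$.
\item\label{m:proj} For every base change $g\colon W\to Z$ of $f$ and all $\cA\in D(W)$, $\cB\in D(Z)$, the projection morphism is an isomorphism
\[
(g_!\cA)\otimes^{\mathrm L}\cB\sira g_!(\cA\otimes^{\mathrm L}g^*\cB).
\]
\item\label{m:comp} For every base change $g\colon W\to Z$ of $f$ and every separated locally proper map $h\colon V\to W$, the composition morphism is an isomorphism $(g\circ h)_!\sira g_!h_!$ of functors $D(V)\to D(Z)$.
\end{enumerate}
If all points of $X$ are locally closed, then each of \ref{m:adj}, \ref{m:proj}, \ref{m:comp} is equivalent to its special case $g=f$.
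\end{theorem}

\begin{nr}
The use of Brown representability to obtain $g^!$ is suggested in \cite[8.4]{SS}.
\end{nr}

\begin{proof}
Assume \ref{m:nil} and let $g$ be a base change of $f$. By \ref{c:adapted}, all complexes of $g$-c-soft sheaves are $g$-adapted. The three complexes in \ref{r:morphisms} are of this kind. For $q^{(*)}\cI$ this holds because $q$ identifies each fiber of $g$ with a fiber of $f$. For $\cI\otimes g^{(*)}\cP$ it follows from \ref{r:SS}\ref{f:soft} and \ref{f:proj}, and for $h_{(!)}\cJ$ from \ref{r:SS}\ref{f:soft} and \ref{f:image}. This proves \ref{m:bc}, \ref{m:proj} and \ref{m:comp}. Any direct sum of fibrant complexes is $g$-adapted for the same reason. Since $g_{(!)}$ commutes with direct sums, so does $g_!$, and \ref{r:Brown} gives \ref{m:adj}.

Next assume that one of \ref{m:adj}, \ref{m:proj}, \ref{m:comp} holds for a given $g$. We claim that $\cI^{(\DN)}$ is $g$-adapted for every fibrant complex $\cI$ on $W$. In case \ref{m:adj} this follows because both $g_{(!)}$ and $g_!$ commute with direct sums. In case \ref{m:proj} take $\cP=\DZ_Z^{(\DN)}$. In case \ref{m:comp} take the projection $h\colon\DN\times W\to W$ and the fibrant complex $\cJ=h^{(*)}\cI$, for which $h_{(!)}\cJ=\cI^{(\DN)}$. So \ref{l:fiber} applies to $g$. Taking for $g$ the maps $f^{-1}(x)\to\{x\}$ gives \ref{m:nil}. Taking $g=f$ gives the last assertion.

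It remains to prove \ref{m:bc}$\Rightarrow$\ref{m:nil}. Let $k\colon K\to Y$ be the inclusion of a compact subset of $T=f^{-1}(x)$, and let $\cI$ be fibrant on $K$. Let $Z$ be the one-point compactification of $\DN$ and $p\colon Z\to X$ the constant map with value $x$, so that $W=Z\times T$. Denote by $l\colon Z\times K\to W$ the closed embedding and by $\pi\colon Z\times K\to K$ and $\rho\colon Z\times K\to Z$ the projections. Choose a fibrant resolution $\pi^{(*)}\cI\to\cJ$.

The complex $k_{(*)}\cI$ is fibrant, and its restriction to $T$ is the extension by zero of $\cI$. Hence $q^{(*)}k_{(*)}\cI\cong l_{(*)}\pi^{(*)}\cI$, and this complex is $g$-adapted by \ref{m:bc}. Since $l_{(*)}\cJ$ is a fibrant resolution of it and $g_{(!)}l_{(*)}=\rho_{(*)}$, the morphism $\rho_{(*)}\pi^{(*)}\cI\to\rho_{(*)}\cJ$ is a quasi-isomorphism. Every open covering of $Z$ has a disjoint open refinement, so $\Gamma(Z;-)$ is exact. Therefore
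\[
\Gamma(Z\times K;\pi^{(*)}\cI)\to\Gamma(Z\times K;\cJ)
\]
is a quasi-isomorphism.

By \ref{r:SS}\ref{f:bc} the functor $\pi_{(*)}$ is exact as well, so $\pi_{(*)}\pi^{(*)}\cI\to\pi_{(*)}\cJ$ is a fibrant resolution. The displayed quasi-isomorphism thus says that $\pi_{(*)}\pi^{(*)}\cI$ is adapted. The group $\Gamma(Z;\DZ_Z)$ of eventually constant sequences is free of countably infinite rank, and the natural morphism $\cI\otimes\Gamma(Z;\DZ_Z)\to\pi_{(*)}\pi^{(*)}\cI$ is bijective on stalks, again by \ref{r:SS}\ref{f:bc}. So $\cI^{(\DN)}$ is adapted, and $K$ is cup nilpotent by \ref{t:compact}.
\end{proof}

\begin{corollary}
Let $f\colon Y\to X$ and $h\colon V\to Y$ be separated and locally proper with cup nilpotent fibers. Then $h^!f^!\cong(f\circ h)^!$, and $q_*g^!\cong f^!p_*$ for every square as in \ref{r:bc}. For $\cA\in D(Y)$ and $\cB,\cC\in D(X)$ there are natural isomorphisms
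\begin{align*}
f_*\RHom(\cA,f^!\cB)&\cong\RHom(f_!\cA,\cB),\\
\RHom(f^*\cB,f^!\cC)&\cong f^!\RHom(\cB,\cC).
\end{align*}
\end{corollary}

\begin{proof}
The functors exist by \ref{c:comp} and \ref{t:main}. Pass to right adjoints in \ref{t:main}\ref{m:comp} and \ref{m:bc}, and in each variable of \ref{m:proj}.
\end{proof}

\begin{nr}\label{r:bounded}
For bounded below complexes the dimension hypothesis in Verdier duality \cite[7.7]{SS} cannot be weakened. Assume that $f_!\colon D^+(Y)\to D^+(X)$ has a right adjoint $f^!$. Let $\cJ$ be an injective cogenerator of $\Sh(X)$ and choose $d$ with $f^!\cJ\in D^{\geq-d}(Y)$. For every sheaf $\cF$ on $Y$ and $n>d$ we get
\[
\Hom(\mathcal H^nf_!\cF,\cJ)=\Hom_{D(Y)}(\cF[n],f^!\cJ)=0.
\]
So $f_{(!)}$ has cohomological dimension at most $d$.
\end{nr}

\begin{nr}
The last assertion of \ref{t:main} needs its hypothesis. Let $X=\{1,2,\dots,\infty\}$, with nonempty open sets $\{m\mid m\geq n\}$ for $n<\infty$. Give the set $Y=\bigsqcup_{m\in X}[0,1]^m$ the topology with basis
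\[
\{(m,t)\mid m\geq n,\ (t_1,\dots,t_n)\in O\},\qquad n<\infty,\quad O\subset[0,1]^n\text{ open}.
\]
The projection $f\colon Y\to X$ is separated. It is proper, because truncation is a continuous surjection $X\times[0,1]^\infty\to Y$ over $X$. So it is locally proper. The stalk at $\infty$ of a sheaf on $X$ is the filtered colimit of its other stalks. Acyclicity can therefore be tested at the points $m<\infty$, and the conclusion of \ref{c:adapted} holds for $f$. Hence \ref{m:adj}, \ref{m:proj}, \ref{m:comp} hold for $g=f$, although the fiber over $\infty$ is the Hilbert cube.
\end{nr}

\section{The case of arbitrary continuous maps}

\begin{lemma}\label{l:sep}
A continuous map $f\colon Y\to X$ is separated if and only if $g_{(!)}h_{(!)}=(g\circ h)_{(!)}$, as subfunctors of $(g\circ h)_{(*)}$, for every base change $g\colon W\to Z$ of $f$ and every continuous map $h\colon V\to W$.
\end{lemma}

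\begin{proof}
One direction is \ref{r:SS}\ref{f:comp}. For the other, let $g\colon Y\times_XY\to Y$ be a projection and $h$ the diagonal. As $g\circ h$ is the identity, the global section $1$ of $h_{(*)}\DZ_Y$ lies in $h_{(!)}\DZ_Y$. So $h$ is proper and has closed image.
\end{proof}

\begin{proposition}[\textbf{Converse to proper base change}]\label{p:locprop}
A separated map $f\colon Y\to X$ is locally proper if and only if every base change of $f$ satisfies underived base change.
\end{proposition}

\begin{proof}
One direction is \ref{r:SS}\ref{f:bc}. For the other, let $V$ be an open neighborhood of $y\in Y$ and put $x=f(y)$. Let $\mathcal N$ be the set of open neighborhoods of $y$ contained in $V$. Topologize $\Lambda=\mathcal N\sqcup\{\infty\}$ so that the points of $\mathcal N$ are isolated and the sets $\Lambda_M=\{\infty\}\cup\{N\in\mathcal N\mid N\subset M\}$, for $M\in\mathcal N$, form a neighborhood basis of $\infty$. Put $z=(\infty,x)$ and consider the subspaces
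\begin{align*}
Z&=(\mathcal N\times X)\cup\{z\}\subset\Lambda\times X,\\
W&=(\mathcal N\times Y)\cup(\{\infty\}\times f^{-1}(x))\subset\Lambda\times Y,\\
S&=\{(N,v)\mid N\in\mathcal N,\ v\in\overline N\cap V\}\cup\{(\infty,y)\}\subset W.
\end{align*}
The map $g\colon W\to Z$ induced by $f$ is a base change of $f$.

We claim that $S$ is closed in the open subset $W\cap(\Lambda\times V)$ of $W$. Only the points $(\infty,y')$ with $y'\in f^{-1}(x)\setminus\{y\}$ need checking. Since $f$ is separated, some $M\in\mathcal N$ is disjoint from some open neighborhood $O$ of $y'$. Then $\Lambda_M\times O$ does not meet $S$, which proves the claim.

So $S$ is locally closed. Let $\cF$ be the extension by zero of $\DZ_S$ to $W$. Its restriction to $g^{-1}(z)$ is the skyscraper sheaf $\DZ$ at the closed point $(\infty,y)$. By base change along $\{z\}\to Z$ there are an open neighborhood $Z'$ of $z$ and a section $s\in\cF(g^{-1}(Z'))$ with germ $1$ at $(\infty,y)$ such that $\supp s\to Z'$ is proper. On $S\cap g^{-1}(Z')$ the section $s$ is a locally constant function, and elsewhere its germs vanish. Hence $\supp s$ is an open subset of $S$. It contains $(\infty,y)$, and therefore $(N,y)$ for some $N\in\mathcal N$. Put
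\[
U=\{u\in X\mid(N,u)\in Z'\},\qquad A=\{v\in Y\mid(N,v)\in\supp s\}.
\]
Then $U$ is a neighborhood of $x$. The set $A$ contains $y$ and is open in $\overline N\cap V$, so it is a neighborhood of $y$ contained in $V$. Finally $A\to U$ is proper as a base change of $\supp s\to Z'$.
\end{proof}

\begin{theorem}[\textbf{Characterization among all maps}]\label{t:all}
For a continuous map $f$ of topological spaces the following are equivalent.
\begin{enumerate}
\item The map $f$ is separated and locally proper, and its fibers are cup nilpotent.
\item Every base change $g\colon W\to Z$ of $f$ satisfies unbounded base change, and $g_{(!)}h_{(!)}=(g\circ h)_{(!)}$ for all continuous maps $h\colon V\to W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) is stable under base change and implies (b) by \ref{t:main} and \ref{l:sep}. Conversely, (b) implies that $f$ is separated by \ref{l:sep}, that it is locally proper by \ref{r:bc} and \ref{p:locprop}, and that its fibers are cup nilpotent by \ref{t:main}.
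\end{proof}

\section{A weakly infinite-dimensional counterexample}

\begin{nr}
In this section cohomology has coefficients in $\DF_2$, and $H_c^*$ denotes cohomology with compact support. For $i,r\geq1$ put
\[
M_i=2^{2^i},\qquad D_r=M_1+\dots+M_{r-1},\qquad N_r=D_r+r.
\]
The space $P=\prod_{i\geq1}\DR\mathrm P^{M_i}$ is compact and metrizable. By continuity and the K\"unneth formula,
\[
H^*(P)=\DF_2[x_1,x_2,\dots]/(x_i^{M_i+1}\mid i\geq1),\qquad\deg x_i=1.
\]
We will remove countably many open tubes from $P$ to make it weakly infinite-dimensional, and use Steenrod squares to see that no product $x_1\cdots x_n$ dies. Products of projective spaces of rapidly growing dimension were used for a different counterexample by Dranishnikov \cite{Dra}. Vanishing results for iterated operations $\Sq_d$ were used by Guth \cite{Guth} in minimax problems.
\end{nr}

\begin{nr}[\textbf{Construction}]\label{r:constr}
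Realize each projective space as the real algebraic set of orthogonal projection matrices of rank one. Let $\Phi=\{u_1,u_2,\dots\}$ be the set of functions $P\to\DR$ that are polynomials with rational coefficients in finitely many matrix entries. By the Stone--Weierstrass theorem it is uniformly dense in the continuous functions. Enumerate as $(r(j),\varphi_j)$, $j\geq1$, all pairs $(r,\varphi)$ in which $r\geq1$ and $\varphi\colon P\to\DR^{N_r}$ has components in $\Phi$, the first component being $u_r$. We call $r(j)$ the \textbf{color} of $j$.

We choose inductively nonempty open balls
\[
O_j\subset(2^{-j},2^{-j+1})\times(0,1)^{N_{r(j)}-1}
\]
and put $V_j=\varphi_j^{-1}(O_j)$. Let $\fB_j$ be the finite Boolean algebra of subsets of $P$ generated by $V_1,\dots,V_j$, with $\fB_0=\{\emptyset,P\}$. We arrange the following.
\begin{itemize}
\item[(T1)] For every $S\in\fB_{j-1}$, the space $S\cap V_j$ is homeomorphic to $F\times\DR^{N_{r(j)}}$ for some, possibly empty, space $F$.
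\end{itemize}
Indeed, $\varphi_j$ and the members of $\fB_{j-1}$ are pulled back from a semialgebraic map and semialgebraic sets on a finite subproduct of $P$. Choose $O_j$ by applying \ref{r:Hardt} there, and multiply by the remaining factors. If $j\neq k$ have the same color $r$, then $u_r$ maps $V_j$ and $V_k$ into disjoint intervals. This gives a second property.
\begin{itemize}
\item[(T2)] If $j\neq k$ and $r(j)=r(k)$, then $V_j\cap V_k=\emptyset$.
\end{itemize}
We define $K=P\setminus\bigcup_jV_j$.
\end{nr}

\begin{nr}\label{r:operations}
For a class $u$ of degree $n$ and $d\geq0$ put $\Sq_du=\Sq^{n-d}u$, where squares with negative upper index are zero. By \ref{r:Sq}, the operation $\Sq_d$ vanishes on $H_c^*(F\times\DR^N)$ if $d<N$, and connecting maps satisfy $\delta\Sq_d=\Sq_{d+1}\delta$.

Fix $J\geq1$ and let $R$ be the largest color among $1,\dots,J$. Define words $w_r$ in the positive integers by descending induction: $w_{R+1}$ is empty, and $w_r$ is the concatenation $(w_{r+1},r,w_{r+1})$ for $1\leq r\leq R$. Each letter $s\leq R$ occurs $2^{s-1}$ times in $w_1$. If $w_r=(s_1,\dots,s_l)$, an \textbf{$r$-operation} is a composition
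\[
\Sq_{d_l}\circ\dots\circ\Sq_{d_1}\qquad\text{with }0\leq d_\nu<D_{s_\nu}+r\text{ for all }\nu.
\]
For $0\leq i\leq J$ and $1\leq r\leq R+1$ put
\[
V(i,r)=\bigcup\{V_j\mid i<j\leq J,\ r(j)\geq r\}.
\]
\end{nr}

\begin{lemma}\label{l:vanish}
If $S\in\fB_i$ is locally closed in $P$, then every $r$-operation vanishes on $H_c^*(S\cap V(i,r))$.
\end{lemma}

\begin{proof}
We use descending induction on $r$, for all $i$ and $S$ at once. For $r=R+1$ the space is empty. For $r\leq R$ write the given operation, following the definition of $w_r$, as
\[
\theta''\circ\Sq_d\circ\,\theta'.
\]
Here $d<N_r$, and $\theta''$ is an $(r+1)$-operation. Raising all lower indices in $\theta'$ by one gives another $(r+1)$-operation $\theta'_+$.

Put $T=S\cap V(i,r)$ and $T'=S\cap V(i,r+1)$. Then $T'$ is open in $T$. By (T2), $T\setminus T'$ is the topological sum of the spaces
\[
C_j=(S\cap V_j)\setminus V(i,r+1),\qquad i<j\leq J,\quad r(j)=r.
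\]
Fix such a $j$ and put
\[
S_j=(S\cap V_j)\setminus\bigcup\{V_k\mid i<k<j,\ r(k)>r\}.
\]
This set is locally closed and belongs to $\fB_j$. It is the intersection of $V_j$ with a member of $\fB_{j-1}$, so $S_j\cong F\times\DR^{N_r}$ by (T1), where $F$ is necessarily locally compact Hausdorff. Hence $\Sq_d$ vanishes on $H_c^*(S_j)$. Since $C_j=S_j\setminus V(j,r+1)$, there is an exact sequence
\[
H_c^*(S_j)\to H_c^*(C_j)\xrightarrow{\delta}H_c^{*+1}(S_j\cap V(j,r+1)).
\]
For a class $u$ on $C_j$ the induction hypothesis gives $\delta\theta'u=\theta'_+\delta u=0$. So $\theta'u$ comes from $H_c^*(S_j)$, and $\Sq_d\theta'u=0$.

Thus $\Sq_d\theta'$ vanishes on $H_c^*(T\setminus T')$. It therefore maps $H_c^*(T)$ into the image of $H_c^*(T')$, on which $\theta''$ vanishes by the induction hypothesis.
\end{proof}

\begin{lemma}\label{l:survive}
For every $n\geq1$ there is a $1$-operation $\theta$ with $\theta(x_1\cdots x_n)\neq0$ in $H^*(P)$.
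\end{lemma}

\begin{proof}
We compute in $\DF_2[x_1,\dots,x_n]=H^*((\DR\mathrm P^\infty)^n)$ and order monomials lexicographically by their exponent vectors. Let $u\neq0$ be homogeneous with smallest monomial $x^a$. Let $0\leq m\leq n$ and $d=a_1+\dots+a_m$. We claim that $\Sq_du$ is nonzero and that its smallest monomial has exponent vector
\begin{equation}\label{eq:lex}
(a_1,\dots,a_m,2a_{m+1},\dots,2a_n).\tag{$*$}
\end{equation}
Let $x^b$ be any monomial of $u$. By the Cartan formula,
\[
\Sq_dx^b=\sum_k\binom{b_1}{k_1}\cdots\binom{b_n}{k_n}x^{b+k},
\]
where $0\leq k_i\leq b_i$ and $\sum_i(b_i-k_i)=d$. The first $m$ entries of $b+k$ form a vector that is lexicographically at least $(a_1,\dots,a_m)$. Equality holds only if $b_i=a_i$ and $k_i=0$ for all $i\leq m$. In that case the value of $d$ forces $k_i=b_i$ for $i>m$. The resulting term has coefficient $1$ and exponent vector $(a_1,\dots,a_m,2b_{m+1},\dots,2b_n)$. This is \eqref{eq:lex} for $b=a$ and is larger otherwise. The claim follows.

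Now start with $u=x_1\cdots x_n$ and run through the letters $s$ of $w_1$, applying the claim each time with $m=\min(s-1,n)$. The $i$-th exponent of the smallest monomial is doubled exactly at the letters $s\leq i$. There are at most $2^i-1$ of these, so this exponent never exceeds $M_i$. In particular the index $d$ used at a letter $s$ is at most $D_s$, and we have applied a $1$-operation. The smallest monomial of the result has all exponents at most $M_i$, so the result has nonzero image in $H^*(P)$.
\end{proof}

\begin{theorem}[\textbf{Weak infinite-dimensionality does not suffice}]\label{t:wid}
The compact metrizable space $K$ from \ref{r:constr} is weakly infinite-dimensional, and $x_1\cdots x_n$ has nonzero restriction to $K$ for every $n$. Consequently $K$ does not have property~C, the map $c\colon K\to\mathrm{pt}$ does not satisfy unbounded base change, and $c_!\colon D(K)\to D(\mathrm{pt})$ has no right adjoint.
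\end{theorem}

\begin{nr}
Weak infinite-dimensionality is not necessary either, since it fails for some compact metric spaces of finite cohomological dimension; see \cite[Sect.~3]{AD} and the references there.
\end{nr}

\begin{proof}
Let $(A_i,B_i)$, $i\geq1$, be pairs of disjoint closed subsets of $K$. Choose $\psi_i\in\Phi$ with $\psi_i<0$ on $A_i$ and $\psi_i>1$ on $B_i$. We have $\psi_1=u_r$ for some $r$, and then $(\psi_1,\dots,\psi_{N_r})=\varphi_j$ for some $j$ of color $r$. Pick $(t_1,\dots,t_{N_r})\in O_j$. Since $0<t_i<1$, the set $L_i=K\cap\psi_i^{-1}(t_i)$ is a partition between $A_i$ and $B_i$. Moreover
\[
L_1\cap\dots\cap L_{N_r}\subset K\cap V_j=\emptyset.
\]
So $K$ is weakly infinite-dimensional.

Assume that $x_1\cdots x_n$ vanishes on $K$. By continuity it vanishes on $P\setminus(V_1\cup\dots\cup V_J)$ for some $J\geq1$. Use this $J$ in \ref{r:operations}. Then $x_1\cdots x_n$ lies in the image of $H_c^n(V(0,1))\to H^n(P)$. By \ref{l:vanish} with $S=P$, it is annihilated by all $1$-operations. This contradicts \ref{l:survive}.

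Hence $K$ is not cup nilpotent, and the remaining claims follow from \ref{p:suff} and \ref{t:main}.
\end{proof}

\section{Reminders from sheaf theory}\label{s:sheaf}

\begin{nr}\label{r:fibrant}
A complex of sheaves is \textbf{fibrant} if it is h-injective and has injective components. Every complex has a \textbf{fibrant resolution}, that is, a quasi-isomorphism to a fibrant complex, and such resolutions compute right derived functors \cite[12.3, 12.4]{SS}. Fibrant complexes are stable under products and under functors with an exact left adjoint. Examples of such functors are direct images and restrictions to open subsets.
\end{nr}

\begin{nr}\label{r:SS}
A continuous map $f\colon Y\to X$ is \textbf{proper} if it is universally closed. It is \textbf{separated} if the diagonal is closed in $Y\times_XY$; equivalently, distinct points of a fiber have disjoint neighborhoods in $Y$. It is \textbf{locally proper} if every neighborhood of a point $y$ contains a neighborhood $A$ of $y$ such that $f$ induces a proper map from $A$ to some neighborhood of $f(y)$. The sections of $f_{(!)}\cF$ over $U$ are the sections of $\cF$ over $f^{-1}(U)$ whose support is proper over $U$. A sheaf is \textbf{c-soft} if sections over compact sets extend globally, and \textbf{$f$-c-soft} if its restrictions to all fibers of $f$ are c-soft.

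Separated maps and locally proper maps are stable under base change and composition. Proper separated maps and continuous maps of locally compact Hausdorff spaces are separated and locally proper, and separated locally proper maps have locally compact Hausdorff fibers \cite[Sects.~2, 9]{SS}. We use the following results, in which $h$ is a map with target $Y$. In \ref{f:bc}--\ref{f:proj} the map $f$ is separated and locally proper.
\begin{enumerate}
\item\label{f:comp} If $f$ is separated and $h$ is continuous, then $f_{(!)}h_{(!)}=(f\circ h)_{(!)}$ \cite[3.6]{SS}.
\item\label{f:bc} The map $f$ satisfies underived base change. In particular $(f_{(!)}\cF)_x=\Gamma_!(f^{-1}(x);\cF)$ \cite[4.4]{SS}.
\item\label{f:soft} The functor $f_{(!)}$ commutes with direct sums. The class of $f$-c-soft sheaves contains the injective sheaves, is closed under direct sums, and consists of $f_{(!)}$-acyclic sheaves \cite[4.6, 5.3--5.5]{SS}.
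\item\label{f:image} If $h$ is separated and locally proper, then $h_{(!)}$ sends $(f\circ h)$-c-soft sheaves to $f$-c-soft sheaves \cite[5.7]{SS}.
\item\label{f:proj} For a flat sheaf $\cP$ on $X$ we have $(f_{(!)}\cF)\otimes\cP\sira f_{(!)}(\cF\otimes f^{(*)}\cP)$, and $\cF\otimes f^{(*)}\cP$ is $f$-c-soft if $\cF$ is \cite[6.2]{SS}.
\end{enumerate}
\end{nr}

\begin{nr}[\textbf{Brown representability}]\label{r:Brown}
The derived category of a Grothendieck category is well generated \cite[Thm.~0.2]{Nee1}. Hence a triangulated functor $D(Y)\to D(X)$ that commutes with direct sums has a right adjoint \cite[Thms.~1.17, 8.4.4]{Nee2}.
\end{nr}

\section{Reminders from topology}\label{s:top}

\begin{nr}\label{r:dim}
A compactum $K$ has \textbf{property~C} \cite{AG} if for every sequence of open coverings $\fU_i$ there are families $\fV_i$ of pairwise disjoint open sets such that each member of $\fV_i$ lies in a member of $\fU_i$ and $\bigcup_i\fV_i$ covers $K$.

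A \textbf{partition} between disjoint closed sets $A,B\subset K$ is a closed set whose complement is the disjoint union of an open set containing $A$ and an open set containing $B$. The space $K$ is \textbf{weakly infinite-dimensional} if for every sequence of such pairs $(A_i,B_i)$ there are an $n$ and partitions $L_i$ between $A_i$ and $B_i$ with $L_1\cap\dots\cap L_n=\emptyset$.

A compact metric space that is a countable union of finite-dimensional subspaces has property~C, and property~C implies weak infinite-dimensionality \cite[6.3]{Eng}.
\end{nr}

\begin{nr}[\textbf{Hardt triviality}]\label{r:Hardt}
Let $\varphi\colon Q\to\DR^N$ be a continuous semialgebraic map and let $S_1,\dots,S_k\subset Q$ be semialgebraic. By \cite[Thm.~9.3.2]{BCR} there is a partition of $\DR^N$ into finitely many semialgebraic sets $E$ such that each $S_i\cap\varphi^{-1}(E)$ is homeomorphic over $E$ to a product $F_{i,E}\times E$. A semialgebraic set with empty interior is nowhere dense. So every nonempty open subset of $\DR^N$ contains an open ball $O$ lying in one $E$, and then $S_i\cap\varphi^{-1}(O)\cong F_{i,E}\times\DR^N$ for all $i$.
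\end{nr}

\begin{nr}[\textbf{Steenrod squares}]\label{r:Sq}
On compacta, sheaf cohomology with coefficients in $\DF_2$ agrees with \v Cech cohomology as a ring. It is continuous: it turns cofiltered limits into colimits. For a locally compact Hausdorff space $T$, the group $H_c^*(T)$ is the reduced \v Cech cohomology of the one-point compactification. The Steenrod squares \cite{SE} pass from finite polyhedral pairs to \v Cech cohomology of compact pairs by taking colimits over nerves. They satisfy the Cartan formula, $\Sq^0u=u$, $\Sq^{\deg u}u=u^2$, and $\Sq^ku=0$ for $k>\deg u$. For $U\subset T$ open they commute with all maps in the exact sequence
\[
\dots\to H_c^n(U)\to H_c^n(T)\to H_c^n(T\setminus U)\xrightarrow{\delta}H_c^{n+1}(U)\to\cdots.
\]
In particular they commute with the isomorphism $H_c^{n-N}(F)\sira H_c^n(F\times\DR^N)$, which is a composition of connecting maps.
\end{nr}

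\end{document}
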